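\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\odds}{odds}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\title{Order thresholding of ranks: Two replicates suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution-free test for the one-way layout with many groups is constructed by order thresholding of rank scores, with a data-driven threshold. It is compared with an oracle that knows the error density and the values of the group effects, but not which group has which effect. Whenever the oracle detects a sequence of effect vectors $\theta$, the rank test is shown to detect $(1+\varepsilon)\theta$, for every $\varepsilon>0$. The effects are arbitrary, and two observations per group are enough. The result covers smooth densities of any shape with regular, at most exponential, tails. For strictly log-concave densities the group size may also grow at any rate. The conclusion fails with one observation per group, with $\varepsilon=0$, and with Cauchy errors.
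\end{abstract}

\section{Introduction}\label{sec1}

When many means are compared, a test that sums over all of them can miss a departure confined to a few. Fan (1996) addressed this by thresholding. Kim and Akritas (2010) introduced \emph{order thresholding}, which keeps the $k$ largest squared observations, and extended it to the one-way layout with many groups (HANOVA). They found its null distribution for normal errors and chose $k$ on the evidence of simulations. This leaves open how much power thresholding can achieve, and how much of it remains when the error distribution is unknown.

The model is
\begin{equation}\label{model}
X_{ij}=\theta_i+Z_{ij},\qquad i=1,\dots,a,\quad j=1,\dots,n,
\end{equation}
where the $Z_{ij}$ are i.i.d.\ with density $f$, and $a\to\infty$. The hypothesis is $H_0:\theta_1=\dots=\theta_a$. A test is \emph{symmetric} if it is invariant under relabeling of the groups.

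For known $f$ much has been learned. Ingster (1997) found the detection boundary for sparse normal means, and Donoho and Jin (2004) showed that higher criticism attains it. Cai and Wu (2014) extended both results to sparse mixtures with a general known null distribution. Kock and Preinerstorfer (2023) put no restriction on the alternative, and constructed a test that is consistent whenever some $p$-norm test is. Lockhart (2016) studied the limitations of symmetric tests.

For unknown $f$ the results are more limited. Boos and Brownie (1995) and Wang and Akritas (2004) treat rank versions of the $F$ test, which are aimed at dense alternatives. Stoepker et al.\ (2024) attain the sparse boundary in exponential families with a permutation test, provided $n/\log^3a\to\infty$. They leave location families open, noting that the group means are then not sufficient. The rank test of Stoepker, Castro and Arias-Castro (2025) is also analyzed for growing $n$, and in general loses a constant factor. Closest to the present work is Zhao, Cai and Li (2017). They give an optimal rank test of independence for pairs drawn from sparse two-group mixtures, under polynomial calibrations, by counting pairs in a corner of the rank plot. Such counts also appear in Donoho and Jin (2015).

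This paper shows that, to first order, nothing is lost by not knowing $f$ or $\theta$. We construct one rank test with the following property, stated precisely in Theorem~\ref{main}:
\begin{quote}
If $n\ge2$ and some symmetric test, which may be designed for the given $f$ and $\theta$, detects $\theta$, then the rank test detects $(1+\varepsilon)\theta$.
\end{quote}
The effects may be dense or sparse, of either sign, and of many sizes at once. The comparison is with all symmetric tests, including those that are valid only for the true $f$. The result is thus a counterpart, for many small groups, of the adaptive rank tests of H\'ajek (1962). Adaptation is less to be expected here. For fixed $n$, sparse effects are detected in the tails of $f$, where they cannot be told from heavier tails by looking at single observations. The second replicate resolves this ambiguity completely.

Section~\ref{sec2} defines the test and reduces its analysis to independent scores. Section~\ref{sec3} treats effects of a single size. Section~\ref{sec4} contains the main theorem, an explicit detection boundary, and examples showing what cannot be improved. Section~\ref{sec5} is a discussion. All proofs are in the Appendix.

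\section{From ranks to order thresholding: An overview}\label{sec2}

Let $R_{ij}$ be the rank of $X_{ij}$ among all $N=an$ observations, and let $\widehat U_{ij}=R_{ij}/(N+1)$. The score functions are
\[
J_1(t)=-\log(1-t)-1,\qquad J_2(t)=-\log t-1,
\]
and an enumeration $J_3,J_4,\dots$ of the monotone polygonal functions on $[0,1]$ with rational vertices and integral zero. The first two correspond to Fisher's method of combining $p$-values. For given $m$, set
\[
\widehat Y_i=n^{-1/2}\sum_{j=1}^nJ_m(\widehat U_{ij}),\qquad
T_m(k)=\text{the sum of the $k$ largest }\widehat Y_i .
\]
The order threshold parameter is selected with a penalty $\tau=1,2,\dots$ for each group kept:
\begin{equation}\label{stat}
\widehat A_m(\tau)=\max_{0\le k\le a}\{T_m(k)-k\tau\}=\sum_{i=1}^a(\widehat Y_i-\tau)_+ .
\end{equation}
Let $\pi_{m,\tau}$ be the upper-tail $p$-value of $\widehat A_m(\tau)$ under uniformly permuted ranks. Let $\pi_0$ be that of the Kruskal--Wallis statistic $n^{-1}\sum_i\{\sum_j(\widehat U_{ij}-1/2)\}^2$, which keeps all groups. For $0<\alpha<1$, the \emph{rank order threshold test} rejects $H_0$ if
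\begin{equation}\label{test}
\min\Bigl\{2\pi_0,\ \min_{m,\tau\ge1}6m^2\tau^2\pi_{m,\tau}\Bigr\}\le\alpha .
\end{equation}
Since $\sum_{m,\tau}(6m^2\tau^2)^{-1}<1/2$, its level is at most $\alpha$ for all $a$, $n$ and all continuous error distributions. Only finitely many pairs $(m,\tau)$ matter, because $\pi_{m,\tau}\ge1/N!$.

Throughout, $f$ is fixed, $n=n_a\ge2$, and limits are taken as $a\to\infty$, possibly along a subsequence. Consistent means that the power tends to one. The letters $c,C$ denote positive constants that do not depend on $a$ and may change from line to line. Inequalities in asymptotic arguments are meant for large $a$.

Let $F$ be the error distribution function, and let $H(x)=a^{-1}\sum_iF(x-\theta_i)$ be the pooled one. Write $\bar F=1-F$ and $\bar H=1-H$. Define $Y_i$ like $\widehat Y_i$, with $U_{ij}=H(X_{ij})$ in place of $\widehat U_{ij}$. The $Y_i$ are independent. Let $Y_0$ have their null distribution, under which the $U_{ij}$ are uniform. The first lemma shows that ranking perturbs $T_m(k)$ by only $O_P(\sqrt k)$.

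\begin{lemma}\label{ranks}
Let $\cE_k=\max_{|S|\le k}\sum_{i\in S}|\widehat Y_i-Y_i|$. For every $m$ and $r\ge4$,
\[
(E\cE_k^r)^{1/r}\le C_{m,r}\sqrt k\qquad\text{for all }a,n,k,\theta .
\]
\end{lemma}

The power is therefore governed by the drift
\[
D(\tau)=\sum_{i=1}^aE(Y_i-\tau)_+-aE(Y_0-\tau)_+ .
\]
The next lemma shows that effects of different sizes cannot cancel in it. We write $Z=(Z_1,\dots,Z_n)$ for a generic error vector.

\begin{lemma}\label{convex}
Let $J=J_m$ be nondecreasing. Let $I,I_1,\dots,I_n$ be independent and uniform on a set of groups, and let $Y^*=n^{-1/2}\sum_jJ(H(\theta_{I_j}+Z_j))$. Then
\[
E(Y_I-\tau)_+-E(Y^*-\tau)_+\ge\int_{\R}\Cov\{\alpha_I(y),\beta_I(y)\}\,dy,
\]
where $\alpha_i(y)=P\{n^{-1/2}J(U_{i1})>y\}$ and $\beta_i(y)=P\{n^{-1/2}\sum_{j\ge2}J(U_{ij})>\tau-y\}$. The integrand is nonnegative. For the set of all groups, the left side is $D(\tau)/a$.
\end{lemma}

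Consistency will be obtained from the following criterion, in which $b$ is a margin around the threshold.

\begin{lemma}\label{crit}
Fix $m\ne2$. Let $b\to\infty$, $p\in(0,1]$ and integers $\tau\ge2$ satisfy $\tau+\log(1/p)\le b^C$. If $m=1$, assume also $n\le b^C$. Suppose that
\[
\text{\rm(i) }P(Y_0>\tau-b)\le p,\qquad
\text{\rm(ii) }P\Bigl(\max_{i\ge1}Y_i\ge\tau+b\Bigr)\to1,\qquad
\text{\rm(iii) }D(\tau)\ge e^{cb}\sqrt{ap}.
\]
Then $\tau^2\min(\pi_{m,\tau},\pi_{m,\tau-1})\to0$ in probability, so the test \eqref{test} is consistent.
\end{lemma}

\section{Effects of a single size}\label{sec3}

Write $f=e^{-V}$ and $V_1=1+V-\min V$. We make two assumptions.

\medskip
\noindent\emph{Assumption A}: $V$ is twice continuously differentiable on $\R$, $\liminf_{|x|\to\infty}\operatorname{sgn}(x)V'(x)>0$, and $|V'|+|V''|\le CV_1^\kappa$ for some $\kappa\in(0,1)$.

\medskip
\noindent\emph{Assumption B}: Either the sequence $n_a$ is bounded, or $V$ is strictly convex.

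\medskip
The normal, logistic and hyperbolic secant densities, and those proportional to $\exp(-|x|^\gamma)$ with $\gamma\ge2$, satisfy both assumptions for every sequence $n_a$. For bounded $n_a$ neither symmetry nor unimodality is required, and all finite normal mixtures are included.

Let $P_u$ and $E_u$ refer to a single group with effect $u$. For $x\in\R^n$, set
\[
\ell_u(x_j)=\frac{f(x_j-u)}{f(x_j)},\qquad L_u(x)=\prod_{j=1}^n\ell_u(x_j),\qquad\Lambda_u=\log L_u .
\]
For $0<\gamma<1$, define the quantile and the truncated second moment
\[
\lambda_u(\gamma)=\inf\{\lambda:P_u(\Lambda_u>\lambda)\le\gamma\},\qquad
\chi_u^2(\gamma)=E_0[L_u^2;\ \Lambda_u\le\lambda_u(\gamma)] .
\]
Put $u^*=\sqrt n|u|$ if $|u|\le1$, and $u^*=|u|$ otherwise. Finally, let
\[
\Delta(\theta)=\frac n{\sqrt a}\sum_{i=1}^a\min(\theta_i^2,1).
\]

The usual proof that $s$ effects of size $u$ cannot be detected requires $s^2\chi_u^2(\omega/s)/a$ to be small for a small $\omega$. The next theorem says that as soon as this fails, the rank test detects slightly larger effects. The other groups may carry effects of any sizes, as long as $\Delta$ stays bounded.

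\begin{theorem}\label{single}
Let Assumptions A and B hold, fix $\varepsilon>0$, and let $\Delta(\theta)$ be bounded. Let $u=u_a$ satisfy $\sqrt n|u|\to\infty$, and suppose that $s=s_a\ge1$ of the groups have $1+\varepsilon\le\theta_i/u\le C$. If
\begin{equation}\label{supercrit}
s^2\chi_u^2(\omega/s)>\omega^2a
\end{equation}
for some $\omega=\omega_a$ with $c/\log^2(2+u^*)\le\omega\le1/4$, then the test \eqref{test} is consistent against $\theta$.
\end{theorem}

For bounded $u$, the proof approximates $\log\ell_u$ by a polygonal score. For $u\to\infty$, which is the only case when $n$ is bounded, the score $J_1$ works for every $f$. The main difficulty is then that the effects distort the tail of $H$, against which the observations are ranked. It is resolved by a dichotomy. Either the distortion is harmless, or the groups that cause it dominate the tail of $H$ and are exposed by their other replicates.

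\section{One-way HANOVA}\label{sec4}

\subsection{Comparison with the oracle}

Dense alternatives are handled by the component that keeps all groups.

\begin{lemma}\label{KW}
Let $h_i$ be a nondecreasing function of $\theta_i$ with $|h_i-h_l|\le\min(|\theta_i-\theta_l|,2)$, and let $\bar h$ be the mean of the $h_i$. Under Assumption A, if $na^{-1/2}\sum_i(h_i-\bar h)^2\to\infty$, then $\pi_0\to0$ in probability.
\end{lemma}

Together, Lemma~\ref{KW} and Theorem~\ref{single} account for everything that can be detected. Let $\EE_\theta$ denote expectation under \eqref{model}, and let $\mathbf1=(1,\dots,1)$.

\begin{theorem}\label{main}
Let Assumptions A and B hold, let $n_a\ge2$, and let $\theta=\theta^{(a)}\in\R^a$ be any sequence. Suppose there are symmetric tests $\phi_a$, possibly depending on $f$ and $\theta$, for which one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\sup_{\mu\in\R}\EE_{\mu\mathbf1}\phi_a\to0$ and $\liminf\EE_\theta\phi_a>0$;
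\item[\rm(b)] $\theta$ has $o(\sqrt a)$ nonzero entries and $\liminf(\EE_\theta\phi_a-\EE_0\phi_a)>0$.
\end{enumerate}
Then, for every $\varepsilon>0$ and $\alpha\in(0,1)$, the rank order threshold test is consistent against $(1+\varepsilon)\theta$.
\end{theorem}

\begin{remark}
Symmetry expresses only that the oracle does not know the labels. Averaging any test over relabelings gives a symmetric test of the same size, whose power is the average power of the original test over the permutations of $\theta$. Part (b) says that, for sparse effects, any nontrivial power of the oracle becomes full power of the rank test after an arbitrarily small inflation.
\end{remark}

\subsection{An explicit boundary}

Let $\mathcal I(f)=\int(V')^2f$ be the Fisher information. The boundary of Ingster (1997) is $\rho^*(\beta)=\beta-1/2$ for $1/2<\beta\le3/4$, and $\rho^*(\beta)=(1-\sqrt{1-\beta})^2$ for $3/4<\beta<1$.

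\begin{corollary}\label{IDJ}
Let $\lceil a^{1-\beta}\rceil$ effects equal $\{2r\log a/(n\mathcal I(f))\}^{1/2}$, with $r>\rho^*(\beta)$, and let the others be zero. The test \eqref{test} is consistent if
\begin{enumerate}
\item[\rm(i)] $f$ is normal and $n_a\ge2$ is arbitrary; or
\item[\rm(ii)] $f$ satisfies Assumption A, $V$ is strictly convex, and $n/\log a\to\infty$.
\end{enumerate}
\end{corollary}

For $n=2$ and randomly placed effects, the boundary in (i) can also be read from the results of Zhao, Cai and Li (2017) for their test. Part (ii) addresses the location families left open by Stoepker et al.\ (2024). It involves $1/\mathcal I(f)$, which is smaller than the error variance unless $f$ is normal.

\subsection{What cannot be improved}

For $n=1$ every symmetric rank test is constant, so two replicates are necessary. The inflation, and some restriction on the tails, are necessary even for tests that know $f$.

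\begin{theorem}\label{sharp}
Let $n=2$, and let $\psi_a$ be any symmetric tests with $\EE_0\psi_a\le\alpha$.
\begin{enumerate}
\item[\rm(i)] If $f$ is standard normal, there is a sequence $\theta$ that satisfies (a) with $\EE_\theta\phi_a\to1$, while $\limsup\EE_\theta\psi_a\le\alpha$.
\item[\rm(ii)] If $f$ is Cauchy, then for every $K\ge1$ there is a sequence $\theta$ that satisfies (b) with $\EE_\theta\phi_a-\EE_0\phi_a\to1$, while $\limsup\EE_{K\theta}\psi_a\le\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Choosing $k$ and the scores}

The pair $(m,\tau)$ that minimizes $m^2\tau^2\pi_{m,\tau}$ determines a data-driven order threshold parameter, the maximizer in \eqref{stat}. No estimate of the number of nonzero effects is needed. The proofs show that Theorem~\ref{main} remains true if \eqref{test} is restricted to $m\le m_a$, for any $m_a\to\infty$. When $n_a$ is bounded, $m=1,2$ suffice, so the two Fisher scores and the Kruskal--Wallis statistic serve for all densities under Assumption A.

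\section{Discussion}\label{sec5}

Order thresholding of ranks has guaranteed level for every continuous error distribution. Under Assumptions A and B it detects, up to a factor $1+\varepsilon$, every alternative that a symmetric test can detect with full knowledge of the model.

The result concerns the size of the effects needed for consistency. It does not compare limiting powers against dense local alternatives, and it does not say how large $a$ must be for a given $\varepsilon$. Finite-sample performance has not been studied here. Unbalanced and heteroscedastic layouts are not covered.

\appendix

\section{Proofs of Lemmas \ref{ranks}--\ref{crit}}

\subsection{Proof of Lemma \ref{ranks}}

Let $U_{(1)}<\dots<U_{(N)}$ be the ordered $U_{ij}$. For $0\le t\le1$, the number of $U_{ij}\le t$ is a sum of independent indicators with mean exactly $Nt$. Chernoff's bound gives $P(U_{(l)}\le e^yl/N)\le\exp\{-l(e^y-1-y)\}$ for $y\le0$, and the same bound for $P(U_{(l)}>e^yl/N)$ for $y\ge0$. Since $e^y-1-y\ge\min(y^2,|y|)/3$, the variables $d_l=|\log U_{(l)}-\log\{l/(N+1)\}|$ have $L^r$ norm at most $C_r/\sqrt l$. By H\"older's inequality, a sum of at most $K$ of them is bounded by
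\[
\sum_{l\le K}d_l+K^{1-1/r}\Bigl(\sum_{l>K}d_l^r\Bigr)^{1/r},
\]
whose $L^r$ norm is at most $C_r\sqrt K$. For $m\ge2$ we have $|J_m(t)-J_m(t')|\le C_m|\log t-\log t'|$. Take $K=kn$ and divide by $\sqrt n$. The case $m=1$ follows by reflection. \qed

\subsection{Proof of Lemma \ref{convex}}

Pass from $Y_I$ to $Y^*$ by replacing $I$ with $I_j$ in the $j$th summand, for $j=1,\dots,n$ in turn. Because $(x+z-\tau)_+=\int1\{x>y\}1\{z>\tau-y\}\,dy$, the $j$th step lowers the expectation by
\[
\int\Cov\{P(\text{$j$th summand}>y\mid I),\ P(\text{sum of the others}>\tau-y\mid I)\}\,dy .
\]
Both conditional probabilities are nondecreasing functions of $\theta_I$, so the covariance is nonnegative. The first step gives the stated bound. If $I_j$ is uniform on all groups, $H(\theta_{I_j}+Z_j)$ is uniform on $(0,1)$, and $Y^*$ is distributed as $Y_0$. \qed

\subsection{Proof of Lemma \ref{crit}}

If $Ee^{|\xi|/\sigma}\le C$ and $P(B)\le p\le1$, splitting at $|\xi|=2\sigma\log(e/p)$ gives
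\begin{equation}\label{tail}
E[\xi^2;B]\le C\sigma^2p\log^2(e/p).
\end{equation}
This applies to $Y_0$ with a constant $\sigma$, since $Y_0$ is a normalized sum of centered i.i.d.\ variables with an exponential moment. It also applies, with $\sigma\le b^C$, to $Y_I-y_I$, where $I$ is uniform on all groups and $y_i$ is a median of $Y_i$. For bounded $J_m$ this follows from Hoeffding's inequality. For $m=1$, the variables $W_i=\sqrt nY_i+n\ge0$ satisfy $Ee^{W_I/(2n)}\le2$ by Jensen's inequality. Their medians $w_i$ satisfy $e^{w_i/(2n)}\le2Ee^{W_i/(2n)}$, so $\sigma=2\sqrt n$ will do.

Suppose first that $ap\le e^{-\sqrt b}$. By (ii) and Lemma~\ref{ranks}, $\widehat A_m(\tau)>0$ with probability tending to one. Under $H_0$ this event has probability at most $ap+P(\cE_1>b)\le e^{-\sqrt b}+C_rb^{-r}$. This is $o(\tau^{-2})$ for large $r$.

Now suppose that $ap>e^{-\sqrt b}$, and put $k=\lceil ap\rceil\le2e^{\sqrt b}ap$. By (iii), $D(\tau)/\sqrt k$ exceeds every power of $b$. Let $A(t)=\sum_i(Y_i-t)_+$ and $M(t)=\#\{i:Y_i>t\}$.

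Consider $H_0$ and $t\in\{\tau-1,\tau\}$. Since $\cE_l\le\cE_k(1+l/k)$, on the event $\cE_k\le b\sqrt k/2$ we have
\[
\widehat A_m(t)\le\cE_k+A(t-\cE_k/k)\le A(t)+b\sqrt k\,\{1+M(\tau-b)/k\}.
\]
This event fails with probability at most $C_rb^{-r}$. By (i) and \eqref{tail}, $EM(\tau-b)\le k$, and the mean and variance of $A(t)$ are at most $b^Ck$. By Markov's inequality there is therefore a constant $\gamma$ such that $aE(Y_0-t)_+\le b^\gamma k$ and
\begin{equation}\label{null}
P_{H_0}\{\widehat A_m(t)\ge aE(Y_0-t)_++b^\gamma\sqrt k\}=o(\tau^{-2}).
\end{equation}

Under the alternative, let $k_1=EM(\tau)$. If $k_1\ge b^{\gamma+1}k$, then with probability tending to one $M(\tau)\ge l=\lceil k_1/2\rceil$ and
\[
\widehat A_m(\tau-1)\ge l-\cE_l\ge k_1/4\ge2b^\gamma k .
\]
So \eqref{null} applies with $t=\tau-1$.

If $k_1<b^{\gamma+1}k$, then $M(\tau)\le b^{\gamma+2}k$ with probability tending to one. Hence $\widehat A_m(\tau)\ge A(\tau)-O_P(b^C\sqrt k)$. The event $B=\{\max(Y_I,y_I)>\tau\}$ has probability at most $\min(1,2b^{\gamma+1}k/a)$, and this bound is at least $p$. By \eqref{tail},
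\[
\Var A(\tau)\le aE[(Y_I-y_I)^2;B]\le b^Ck .
\]
Thus $\widehat A_m(\tau)\ge aE(Y_0-\tau)_++D(\tau)-O_P(b^C\sqrt k)$, and \eqref{null} applies with $t=\tau$. \qed

\section{Proof of Theorem \ref{single}}

\subsection{Some auxiliary results}

Adding a scalar to a vector means adding it to each coordinate. A set $B\subset\R^n$ is \emph{increasing} if $x\in B$ and $y\ge x$ imply $y\in B$. We use the inequality of Harris (1960): under a product measure, increasing sets are nonnegatively correlated. The norm $\|\cdot\|$ of a function is that of $L^2(P_0)$.

\begin{lemma}\label{facts}
Under Assumption A the following hold, for each fixed $K$ and $t$.
\begin{enumerate}
\item[\rm1.] $\bar F\le Cf$ on $[0,\infty)$ and $F\le Cf$ on $(-\infty,0]$. Also $f(y)\le Cf(x)$ if $-1\le x\le y$ or $y\le x\le0$.
\item[\rm2.] $\sup_{|y|\le K}(|V'|+|V''|)(Z_1+y)$ has exponential moments of all orders.
\item[\rm3.] As $u\to0$, $E_0\ell_u^t=1+(t^2-t)\mathcal I(f)u^2/2+o(u^2)$ and $\|\ell_u-1-uV'\|=O(u^2)$.
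\item[\rm4.] For $|u|\le K$, both $\log E_0\ell_u^3$ and $-E_0\log\ell_u$ lie in $[0,C_Ku^2]$. For $|u|\ge2$, $\log E_0\ell_u^3\le|u|^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a compact set $\operatorname{sgn}(x)V'(x)\ge c$. This gives part 1, and also $Ee^{V_1(Z_1)/2}<\infty$. The function $V_1^{1-\kappa}$ is Lipschitz, so $V_1(x+y)\le C\{V_1(x)+|y|^{1/(1-\kappa)}\}$. Since $\kappa<1$, part 2 follows. Part 3 and the first claim of part 4 follow by Taylor expansion in $u$, with domination from part 2 and the identities $EV'(Z_1)=0$ and $EV''(Z_1)=\mathcal I(f)$. Finally, by Young's inequality,
\[
\log\ell_u(x)\le C|u|\{V_1(x)^\kappa+|u|^{\kappa/(1-\kappa)}\}\le V_1(x)/6+C|u|^{1/(1-\kappa)}.\qedhere
\]
\end{proof}

Write $\odds(q)=q/(1-q)$. Since $(1-q)^s\le\{1+s\odds(q)\}^{-1}$, at least one of $s$ independent events of probability $q$ occurs, with probability tending to one, if $s\odds(q)\to\infty$.

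\begin{lemma}\label{enlarge}
Let $B^r$ be the set of points within Euclidean distance $r$ of a Borel set $B\subset\R^n$. Under Assumption A, with $c$ independent of $n$,
\[
\odds P_0(B^r)\ge(1+cr^2)\odds P_0(B).
\]
\end{lemma}

\begin{proof}
Bobkov and Houdr\'e (1997) show that if $f\ge c\min(F,\bar F)$, the product measures have Cheeger constants bounded below uniformly in $n$. Hence $\Var g(Z)\le CE|\nabla g(Z)|^2$ for Lipschitz $g$. As in Gromov and Milman (1983), take $g=\min\{\operatorname{dist}(\cdot,B)/r,1\}$. With $q=P_0(B)$ and $q'=P_0(B^r)$ this gives $q(1-q')\le C(q'-q)/r^2$. Finally, $\odds(q')/\odds(q)=1+(q'-q)/\{q(1-q')\}$.
\end{proof}

\subsection{A level set of the likelihood ratio}

It suffices to show that every subsequence has a further subsequence on which Lemma~\ref{crit} applies with a fixed $m$. Reflecting the data preserves the assumptions and permutes the scores, so we may take $u>0$. We may also assume that one of two cases holds:
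\begin{center}
Case I: $u\to u_0<\infty$, and we put $\nu=nu^2$;\qquad Case II: $u\to\infty$, and we put $\nu=nu$.
\end{center}
In both cases $\nu\to\infty$ and $\log(1/\omega)=o(\nu)$. Boundedness of $\Delta$ gives $s\le C\sqrt a$. We call the $s$ groups of the theorem the \emph{signal groups}, and write $L,\Lambda$ for $L_u,\Lambda_u$.

Since $E_u[L;\Lambda>\bar\lambda]\le e^{-\bar\lambda}E_0L^3$, Lemma~\ref{facts}(4) gives $s^2E_u[L;\Lambda>\bar\lambda]\le\omega^2a/2$, with $\bar\lambda=C\nu$ in Case I and $\bar\lambda=nu^C$ in Case II. In both cases $\log\bar\lambda=o(\nu)$. By \eqref{supercrit},
\[
s^2E_u[L;\ \Lambda\le\min\{\lambda_u(\omega/s),\bar\lambda\}]\ge\omega^2a/2 .
\]
Note that $P_u(\Lambda\le-1)\le1/e$. So $\lambda_u(\omega/s)>-1$ and $E_u[L;\Lambda<-1]\le P_u(\Lambda\ge-1)$. Split the rest of the range of $\Lambda$ into unit intervals. We obtain an integer $\lambda$ between $-1$ and $\min\{\lambda_u(\omega/s),\bar\lambda\}$ such that
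\[
q=P_u(\Lambda\ge\lambda)\quad\text{and}\quad p=qe^{-\lambda}
\]
satisfy $s^2q^2/(ap)=s^2qe^\lambda/a\ge c\omega^2/\bar\lambda$. Consequently, for $x\ge0$,
\begin{equation}\label{level}
sq\ge\omega,\qquad sq\ge e^{-o(\nu)}\sqrt{ap},\qquad e^{-C\bar\lambda}\le p\le eq,\qquad P_0(\Lambda\ge\lambda+x)\le pe^{-x}.
\end{equation}

\subsection{Case I: Bounded effects}

Here $n\to\infty$, so $V$ is strictly convex. Fix $M$ with $\min(p,q)\ge e^{-(M-1)\nu}$. We have $\Lambda(x)=u\sum_jg_u(x_j)$, where $g_u(y)=\int_0^1V'(y-tu)\,dt$ is strictly increasing.

\emph{Step 1: The gain from inflation.} There is a constant $\delta\in(0,1)$ such that
\begin{equation}\label{gain}
P\{\Lambda(Z+u+\varepsilon u)-\Lambda(Z+u)\le7\delta\nu\}\le e^{-M\nu}.
\end{equation}
Indeed, let $d_u(y)=\{g_u(y+u+\varepsilon u)-g_u(y+u)\}/u\ge0$. For $t>0$ the probability is at most $(e^{7\delta t}Ee^{-td_u(Z_1)})^n$. If $u_0>0$, then $d_u$ converges to a positive function, and a large $t$ with $\delta=1/(7t)$ works. If $u_0=0$, then $d_u\to\varepsilon V''$. Taking $t=1$ and $\delta$ small gives the bound $e^{-cn}$, which suffices because $\nu=o(n)$.

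\emph{Step 2: The score.} By Lemma~\ref{facts}(4), $E_0L_{(1+\varepsilon)u}^2\le e^{C_1\nu}$. Put $M'=2M+C_1$ and $T=2M'/\delta$. For a polygonal score $J$, let
\[
r_u=g_u-Eg_u(Z_1)-J\circ F ,
\]
which has mean zero under $f$. Truncate $(g_{u_0}-Eg_{u_0}(Z_1))\circ F^{-1}$ at high and low levels, approximate it uniformly by a nondecreasing rational polygon, and center. By Lemma~\ref{facts}(2), this produces a fixed nondecreasing $J=J_m$ with $T^2E[r_u^2e^{Tu|r_u|}(Z_1)]<M'$ at $u=u_0$. By dominated convergence the same holds for large $a$. Then $Ee^{\pm Tur_u(Z_1)}\le e^{M'u^2}$, and Chernoff's bound gives
\[
P_0\Bigl\{u\Bigl|\sum_jr_u(x_j)\Bigr|\ge\delta\nu\Bigr\}\le2e^{-M'\nu}.
\]
By the Cauchy--Schwarz inequality, this event has $P_{(1+\varepsilon)u}$ probability at most $2e^{-M\nu}$. Off this event,
\begin{equation}\label{approx}
|\Lambda-E_0\Lambda-\sqrt\nu\,S|<\delta\nu,\qquad\text{where }S(x)=n^{-1/2}\sum_jJ(F(x_j)).
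\end{equation}

\emph{Step 3: Conditions (i) and (ii).} Set
\[
b=\delta\sqrt\nu,\qquad t=(\lambda-E_0\Lambda)/\sqrt\nu,\qquad\tau=\lceil t+3b\rceil,\qquad p'=3pe^{-\delta\nu}.
\]
We apply Lemma~\ref{crit} with $p'$ in place of $p$. Its size conditions hold because $-1\le t\le C\sqrt\nu$. Since $Y_0$ is distributed as $S(Z)$, \eqref{level} and \eqref{approx} give
\[
P(Y_0>t+2b)\le P_0(\Lambda\ge\lambda+\delta\nu)+2e^{-M\nu}\le p'.
\]
This proves (i). By \eqref{gain} and \eqref{approx},
\[
P\{S(Z+u+\varepsilon u)\ge t+6b\}\ge q-3e^{-M\nu}\ge q/2 .
\]
The Lipschitz constant of $S$ does not depend on $n$. By Lemma~\ref{enlarge}, $q'=P\{S(Z+u+\varepsilon u)\ge t+5b\}$ therefore satisfies $s\odds(q')\ge cb^2\omega\to\infty$. Next,
\begin{equation}\label{HF}
\sup|H-F|\le\frac Ca\sum_i\min(|\theta_i|,1)\le C\Bigl(\frac{\Delta}{n\sqrt a}\Bigr)^{1/2}=o(n^{-1/2}).
\end{equation}
Hence $|Y_i-S(X_{i1},\dots,X_{in})|=o(1)$ uniformly. As $S$ is nondecreasing, each signal group has $P(Y_i\ge\tau+b)\ge q'\ge q/2$. This proves (ii).

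\emph{Step 4: Condition (iii).} Write $\psi(y)=(y-\tau)_+$. Apply Lemma~\ref{convex} to the $a-s$ other groups, with $Y^*$ defined accordingly. This gives
\[
D(\tau)\ge sq/2-sE\psi(Y_0)-(a-s)\{E\psi(Y_0)-E\psi(Y^*)\}.
\]
Represent $Y_0$ as $n^{-1/2}\sum_jJ(H(\theta_{I_j}+Z_j))$, with $I_j$ uniform on all groups. Obtain $Y^*$ by redrawing from the other groups each $I_j$ that is a signal group. By \eqref{HF}, the $j$th summand changes by at most $Cn^{-1/2}su/a$ in mean absolute value. Also $\psi(Y_0)-\psi(Y^*)\le|Y_0-Y^*|1\{Y_0>\tau\}$. If $Y_0>\tau$, then $Y_0$ still exceeds $\tau-1$ after its $j$th summand is replaced by an independent copy, because $J$ is bounded and $n\to\infty$. The latter event is independent of the change in the $j$th summand, and has probability at most $p'$. Hence
\[
E\psi(Y_0)-E\psi(Y^*)\le Cs\sqrt\nu\,p'/a .
\]
By \eqref{tail} and the Cauchy--Schwarz inequality, $E\psi(Y_0)\le C\nu p'$. Since $\nu p'=o(q)$, \eqref{level} gives $D(\tau)\ge sq/4\ge e^b\sqrt{ap'}$. This completes Case I.

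\subsection{Case II: Large effects}

We use $m=1$. Let $\Psi=-\log\bar F$, so that $\Psi'\ge c$ on $[0,\infty)$. Put
\[
W_F(x)=\sum_j\Psi(x_j),\qquad G(w)=P\{W_F(Z+u+1)\ge w\}.
\]
Let $\Gamma_n$ denote a sum of $n$ independent standard exponential variables, which is the law of $W_F(Z)$.

\emph{Step 1: Passing to Fisher's score.} We claim that for some $w\in[0,nu^C]$,
\begin{equation}\label{fisher}
sG(w)\ge c/\log^2u,\qquad sG(w)\ge e^{-o(\nu)}\sqrt{ae^{-w}}.
\end{equation}
Let $B=\{\Lambda\ge\lambda\}$. If $V$ is convex, $B$ is increasing, so it contains the orthant above each of its points. Thus $e^{-W_F(x)}\le P_0(B)\le p$ for $x\in B$. This is the argument of Littell and Folks (1973). With $w=\max\{\log(1/p),0\}$ we get $G(w)\ge q$, and \eqref{level} gives \eqref{fisher}.

If $V$ is not convex, $n$ is bounded. Write $x_j'=\max(x_j,u)$. Considering $x_j\ge u$, $0\le x_j<u$ and $x_j<0$ separately, Lemma~\ref{facts}(1) gives $\ell_u(x_j)\le C\bar F(x_j'-u-1)/\bar F(x_j')$. Hence
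\[
L(x)\le CP(Z+u+1\ge x')e^{W_F(x')}\le CG(W_F(x'))e^{W_F(x')}.
\]
With $w=\inf_{x\in B}W_F(x')$ it follows that $e^\lambda\le CG(w)e^w$. Moreover, $\max(Z_j,0)$ is stochastically smaller than $Z_j$ conditioned to be positive, so $G(w)\ge\bar F(0)^nq$. Therefore $G(w)^2e^w\ge cq^2/p$, and \eqref{fisher} follows from \eqref{level}. Finally,
\[
\exp(-u^C)\le G(w)^2\le P(\Gamma_n\ge w)E_0L_{u+1}^2,
\]
so $w\le u^C$ by Lemma~\ref{facts}(4).

From here on we use only \eqref{fisher}, the boundedness of $\Delta$, and $\theta_i\ge(1+\varepsilon)u$ for the signal groups. We may therefore assume $u\le K\log a$ for a large constant $K$. Otherwise, replace $u$ by $K\log a$, redefine $\nu$ and $G$ accordingly, and take $s=1$ and $w=\log a$. Then $G(w)\ge\bar F(0)$, so \eqref{fisher} still holds.

\emph{Step 2: Favorable errors.} Put $v=\varepsilon u/5$, and define the increasing sets
\begin{align*}
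B_1&=\{z:W_F(z+u+2v)\ge w\},\\
B_2&=\{z:z_1\ge-v/2,\text{ and }z_j\ge-v/2\text{ for at least $3n/4$ indices }j\}.
\end{align*}
By Markov's inequality, $P_0(B_2)\to1$. By Lemma~\ref{enlarge} and \eqref{fisher}, $s\odds P_0(B_1)\ge cv^2sG(w)\to\infty$. Harris's inequality and the bound $1-(1-q_1q_2)^s\ge q_2\{1-(1-q_1)^s\}$ now show that
\begin{equation}\label{some}
P\{\text{some signal group has its error vector in }B_1\cap B_2\}\to1 .
\end{equation}

Let $\xi_{ij}=-\log\bar H(X_{ij})$ and $W_i=\sum_j\xi_{ij}=\sqrt nY_i+n$. Let $\cS=\{i:\theta_i\ge v\}$, which contains the signal groups. At most $C\sqrt a$ effects exceed one, and $u\le K\log a$. Hence
\[
\bar H(v/2)\le\bar F(v/2-1)+C/\sqrt a\le e^{-cu}.
\]
Because $n\ge2$, we have $3n/4-1\ge n/4$. So there is a constant $\delta>0$ such that, if $i\in\cS$ has its error vector in $B_2$, then
\begin{equation}\label{others}
\xi_{i1}\ge cu,\quad\text{and any $n-1$ of the $\xi_{ij}$ sum to at least }4\delta\nu .
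\end{equation}
Since $\Psi'\ge c$ on $[0,\infty)$, we can take $\delta$ so small that also
\begin{equation}\label{shift}
W_F(z+u+4v)-n\log2\ge w+4\delta\nu\qquad\text{for }z\in B_1\cap B_2 .
\end{equation}

\emph{Step 3: Distortion of the pooled tail.} Let
\[
x^*=\inf\{x:\bar H(x)\ge2\bar F(x-v)\},\qquad y^*=-\log\bar H(x^*),\qquad w'=\min(w,y^*),
\]
with $x^*=y^*=\infty$ if the set is empty. Consider a signal group with error vector in $B_1\cap B_2$, and recall that $\theta_i\ge u+5v$. If all its observations are at most $x^*$, then $\xi_{ij}\ge\Psi(X_{ij}-v)-\log2$, and \eqref{shift} gives $W_i\ge w+4\delta\nu$. If one of them exceeds $x^*$, then \eqref{others} gives $W_i\ge y^*+4\delta\nu$. In either case,
\begin{equation}\label{big}
W_i\ge w'+4\delta\nu .
\end{equation}

Let $Q$ be the expected number of groups in $\cS$ that satisfy \eqref{big} and have their error vector in $B_2$. By Harris's inequality, the signal groups alone give $Q\ge sG(w)/2$.

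Suppose that $y^*<w$. We have $\sum_iP(X_{i1}>x^*)=ae^{-y^*}$, and the groups outside $\cS$ contribute at most $a\bar F(x^*-v)=ae^{-y^*}/2$ to this sum. A group in $\cS$ with $X_{i1}>x^*$ and error vector in $B_2$ satisfies \eqref{big}, by \eqref{others}. Harris's inequality therefore gives $Q\ge ae^{-y^*}/4$. Multiplying the two bounds yields $Q^2\ge sG(w)ae^{-w'}/8$. Whether or not $y^*<w$, we conclude from \eqref{fisher} that
\begin{equation}\label{Q}
Q\ge e^{-o(\nu)}\sqrt{ae^{-w'}}.
\end{equation}

\emph{Step 4: The conditions of Lemma~\ref{crit}.} Let $b=\delta\nu/\sqrt n$ and $p'=e^{-w'-\delta\nu/2}$. Choose an integer $\tau$ such that
\[
x=\sqrt n\,\tau+n\in[w'+2\delta\nu,\ w'+3\delta\nu].
\]
The size conditions hold because $w'\le nu^C$. For $n\le y\le nu^C$, Chernoff's bound gives $P(\Gamma_n\ge y)\le e^{-y}(ey/n)^n=e^{-y+o(\nu)}$. Hence $P(Y_0>\tau-b)\le P(\Gamma_n\ge w'+\delta\nu)\le p'$, which is (i). Condition (ii) follows from \eqref{some} and \eqref{big}.

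For (iii), put $\alpha_i(y)=P(\xi_{i1}>y)$ and $\beta_i(y)=P(\sum_{j\ge2}\xi_{ij}>x-y)$. After a change of scale, Lemma~\ref{convex} reads
\[
\sqrt n\,D(\tau)\ge\frac1a\sum_{i<l}\int(\alpha_i-\alpha_l)(\beta_i-\beta_l)\,dy,
\]
and every integrand is nonnegative. Let $l$ be one of the $\lfloor a/2\rfloor$ groups with the smallest effects, so that $\theta_l\le1$. The average of all the $\alpha_i(y)$ is $e^{-y}$ for $y\ge0$. Hence $\alpha_l(y)\le2e^{-y}$ and $E\xi_{lj}\le2$. For $3\le y\le x-8n$, both $\alpha_l$ and $\beta_l$ are thus at most $1/4$. They are probabilities of increasing sets of errors, and passing from $l$ to $i\in\cS$ enlarges these sets by a distance of at least $v-1$. Lemma~\ref{enlarge} gives $\alpha_i\ge2\alpha_l$ and $\beta_i\ge2\beta_l$. Keeping only these pairs,
\[
\sqrt n\,D(\tau)\ge\frac1{12}\sum_{i\in\cS}E\int_3^{x-8n}1\Bigl\{x-\sum_{j\ge2}\xi_{ij}<y<\xi_{i1}\Bigr\}\,dy .
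\]
The integral is at least one if $\xi_{i1}\ge4$, $\sum_{j\ge2}\xi_{ij}\ge8n+1$ and $W_i\ge x+1$. By \eqref{others} and \eqref{big}, this holds for every group counted in $Q$. So \eqref{Q} gives
\[
D(\tau)\ge Q/(12\sqrt n)\ge e^{\delta\nu/4-o(\nu)}\sqrt{ap'}\ge e^{b/8}\sqrt{ap'},
\]
which completes the proof of Theorem~\ref{single}. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Proof of Lemma \ref{KW}}

Form the vectors $Y,\widehat Y\in\R^a$ with the score $t-1/2$, and let $|\cdot|$ be the Euclidean norm. The Kruskal--Wallis statistic is $|\widehat Y|^2$. Given $X_{ij}$, the variable $R_{ij}-1$ is a sum of independent indicators with mean within one of $NU_{ij}$. Hence $E|\widehat Y-Y|^2\le\sum_{i,j}E(\widehat U_{ij}-U_{ij})^2\le C$.

Let $\mu_i=EU_{i1}-1/2$. Since $\sum_iE(U_{i1}-1/2)^2=a/12$ and $\Var(Y_i^2)\le C(1+n\mu_i^2)$,
\[
|Y|^2=a/12+(n-1)|\mu|^2+O_P(\sqrt a+\sqrt n|\mu|).
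\]
Thus $|\widehat Y|-\sqrt{a/12}$ is $O_P(1)$ under $H_0$, and tends to infinity in probability if $n|\mu|^2/\sqrt a\to\infty$.

Now $\mu_i=a^{-1}\sum_lg(\theta_i-\theta_l)$, where $g(t)=P(Z_1-Z_2\le t)-1/2$ is odd and $g(t)\ge c\min(t,2)$ for $t\ge0$. Therefore
\[
\sum_i(h_i-\bar h)\mu_i=\frac1{2a}\sum_{i,l}(h_i-h_l)g(\theta_i-\theta_l)\ge c\sum_i(h_i-\bar h)^2 .
\]
By the Cauchy--Schwarz inequality, $|\mu|^2\ge c\sum_i(h_i-\bar h)^2$. \qed

\subsection{Proof of Theorem \ref{main}}

Suppose that the power of \eqref{test} at $(1+\varepsilon)\theta$ stays bounded away from one along a subsequence. We work on that subsequence and derive a contradiction.

Let $h_i=\max\{-1,\min(\theta_i,1)\}$. In case (a), first subtract a common constant from the $\theta_i$ so that $\sum_ih_i=0$, and translate $\phi_a$ accordingly. This does not affect the rank test. In case (b), $a\bar h^2=o(\sum_ih_i^2)$ by sparsity. In both cases Lemma~\ref{KW}, applied to $(1+\varepsilon)\theta$, shows that $\Delta(\theta)$ is bounded. Then so is $\Delta((1+\varepsilon)\theta)$.

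Call a group \emph{active} if $\sqrt n|\theta_i|>1$ in case (a), and if $\theta_i\ne0$ in case (b). The number $d$ of active groups is $O(\sqrt a)$ in case (a) and $o(\sqrt a)$ in case (b).

\emph{Step 1: Truncation.} Fix $\eta\in(0,1)$ and let $\rho=\sqrt{1+\varepsilon}$. Divide the groups with $\sqrt n|\theta_i|>1$ into classes, according to the sign of $\theta_i$, whether $|\theta_i|\le1$, and the integer $l\ge0$ with $\rho^l<\theta_i^*\le\rho^{l+1}$. Give such a class the weight $\omega=\eta/(l+2)^2$. The weights sum to at most $3\eta$.

We claim that there is a constant $K$ such that, for all large $a$, every group with $\sqrt n|\theta_i|>K$ satisfies
\begin{equation}\label{sub}
s^2\chi^2_{\theta_i}(\omega/s)\le\omega^2a,
\end{equation}
where $s$ and $\omega$ are the size and weight of its class. Otherwise, along a further subsequence, \eqref{sub} fails for a group whose effect $u$ satisfies $\sqrt n|u|\to\infty$. After inflation, the $s$ effects in its class lie between $\rho u$ and $\rho^3u$. Theorem~\ref{single} then makes the test consistent against $(1+\varepsilon)\theta$, a contradiction.

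For a group with $\sqrt n|\theta_i|>K$, let $B_i=\{\Lambda_{\theta_i}\le\lambda_{\theta_i}(\omega/s)\}$. For the other active groups let $B_i=\R^n$; they have $\|L_{\theta_i}\|\le C_K$ by Lemma~\ref{facts}(4). Put $\widetilde L_i=L_{\theta_i}1_{B_i}$. Summing over the active groups, \eqref{sub} gives
\begin{equation}\label{norms}
\sum_iP_{\theta_i}(B_i^c)\le3\eta,\qquad\sum_i\|\widetilde L_i\|\le C_Kd+3\eta\sqrt a .
\end{equation}

\emph{Step 2: The active groups.} Assign the effects to the rows $X_i=(X_{i1},\dots,X_{in})$ by a uniform random permutation, and let $\sigma$ record the positions of the active groups. Let $\mathbb P$ be the joint law of $\sigma$ and the data. Let $\mathbb Q$ be the same law with the inactive effects set to zero. By symmetry, $\EE_\theta\phi_a=E_{\mathbb P}\phi_a$.

Let $\mathcal B$ be the event that $X_{\sigma(i)}\in B_i$ for all active $i$. It has probability at least $1-3\eta$ under both laws. Moreover,
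\[
E_{\mathbb Q}[\phi_a;\mathcal B]=\EE_0[\phi_a\widetilde L],\qquad\text{where }\widetilde L=E_\sigma\prod_i\widetilde L_i(X_{\sigma(i)}).
\]
Let $\sigma'$ be an independent copy of $\sigma$. The set $\{(i,l):\sigma(i)=\sigma'(l)\}$ equals a given set $\mathcal M$ with probability at most $(a-d)^{-|\mathcal M|}$. Since $E_0\widetilde L_i\le1$,
\begin{equation}\label{second}
\EE_0\widetilde L^2\le\sum_{\mathcal M}\prod_{(i,l)\in\mathcal M}\frac{E_0\widetilde L_i\widetilde L_l}{a-d}
\le\exp\Bigl\{\frac{\|\sum_i\widetilde L_i\|^2}{a-d}\Bigr\}.
\end{equation}

In case (b), $\mathbb P=\mathbb Q$. By \eqref{norms} and \eqref{second}, $\EE_0(\widetilde L-1)^2\le e^{9\eta^2}-1+6\eta+o(1)$. Hence
\[
\limsup(\EE_\theta\phi_a-\EE_0\phi_a)\le3\eta+(e^{9\eta^2}-1+6\eta)^{1/2}.
\]
Letting $\eta\to0$ contradicts (b).

\emph{Step 3: The inactive groups.} In case (a), \eqref{second} is bounded and $\EE_0\phi_a\to0$, so $E_{\mathbb Q}[\phi_a;\mathcal B]\to0$. We show that the Kullback--Leibler divergence of $\mathbb P$ from $\mathbb Q$ is bounded.

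For $nu^2\le1$, expand $L_u=\prod_j\{1+(\ell_u(x_j)-1)\}$ into orthogonal products. Those of degree at least two have total squared norm $(1+x)^n-1-nx$, where $x=\|\ell_u-1\|^2\le Cu^2$. Together with Lemma~\ref{facts}(3), this gives
\[
\Bigl\|L_u-1-u\sum_jV'(x_j)\Bigr\|\le Cnu^2,\qquad\|L_u-1\|^2\le Cnu^2 .
\]
Since $\sum_ih_i=0$, the sum of the inactive effects has absolute value at most $\sum_{\rm active}|h_i|\le\sqrt n\sum_ih_i^2\le C\sqrt{a/n}$. Let $\bar L$ be the average of $L_{\theta_i}$, and $\bar v$ the average of $\|L_{\theta_i}-1\|^2$, over the inactive groups. Then $\|\bar L-1\|^2\le C/a$ and $\bar v\le C/\sqrt a$.

Given $\sigma$, reveal the other $a-d$ rows one at a time and apply the chain rule. By convexity, conditioning also on the labels already used can only increase each term. When $l$ labels remain, the likelihood ratio of the next row is the average of $L_{\theta_i}$ over a uniform $l$-subset of the inactive groups. Its expected chi-square divergence is at most $\|\bar L-1\|^2+\bar v/l$. Thus
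\[
\mathrm{KL}(\mathbb P,\mathbb Q)\le a\|\bar L-1\|^2+\bar v(1+\log a)\le C .
\]
For $0\le g\le1$, data processing gives $E_{\mathbb P}g\,\log(1/E_{\mathbb Q}g)\le\mathrm{KL}(\mathbb P,\mathbb Q)+\log2$. Hence $E_{\mathbb P}[\phi_a;\mathcal B]\to0$, and $\limsup\EE_\theta\phi_a\le3\eta$. Letting $\eta\to0$ contradicts (a). \qed

\section{Proofs of Corollary \ref{IDJ} and Theorem \ref{sharp}}

\subsection{Proof of Corollary \ref{IDJ}}

By Theorem~\ref{main}(b), it suffices to exhibit an oracle test for each $r\in(\rho^*(\beta),1)$. We use the count of Donoho and Jin (2004). Let $u$ be the common effect. For each real $t$,
\[
\log E_0e^{t\Lambda_u}=\{(t^2-t)r+o(1)\}\log a .
\]
This is exact in (i), and follows from Lemma~\ref{facts}(3) in (ii). By the G\"artner--Ellis theorem [Dembo and Zeitouni (1998), Theorem 2.3.6], $\Lambda_u/\log a$ satisfies a large deviation principle with speed $\log a$. The rate is $(x+r)^2/(4r)$ under $P_0$ and $(x-r)^2/(4r)$ under $P_u$.

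Let $\gamma=\min(4r,1)$, and count the groups with $\Lambda_u>(2\sqrt{r\gamma}-r)\log a$. The null mean of the count is $a^{1-\gamma+o(1)}$. The effects raise the mean by $a^{1-\beta-(\sqrt\gamma-\sqrt r)^2+o(1)}$. Under both hypotheses the variance is at most the mean. Since $r>\rho^*(\beta)$ implies $1-\beta-(\sqrt\gamma-\sqrt r)^2>(1-\gamma)/2$, Chebyshev's inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{sharp}}

(i) Fix an integer $d\ge1$, and let $M=\lceil e^{2d^2}\rceil$. For $l=1,\dots,M$, let $\theta^{[l]}$ have $\lceil d\sqrt a\,e^{-u_l^2}\rceil$ entries equal to $u_l=ld$, and the others zero. Let $\bar L_l$ be its likelihood ratio averaged over permutations. Since $E_0L_uL_v=e^{2uv}$, the argument for \eqref{second} gives
\[
\limsup_a\EE_0\bar L_l\bar L_{l'}\le\exp\{d^2e^{-(u_l-u_{l'})^2}\}.
\]
So the null variance of $M^{-1}\sum_l\bar L_l$ is asymptotically at most $v_d=e^{-d^2}+\exp(d^2e^{-d^2})-1$, which tends to zero as $d\to\infty$. Hence $\min_l\EE_{\theta^{[l]}}\psi_a\le\alpha+\sqrt{v_d}+o(1)$.

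For the oracle, take $u=u_l$ and let $\bar X$ be the grand mean. Under both $0$ and $\theta^{[l]}$,
\[
\sum_i\{L_u(X_i-\bar X)-1\}=\sum_i\{L_u(X_i)-1-u(X_{i1}+X_{i2})\}+O_P(1).
\]
The left side is symmetric and translation invariant. Each term on the right has mean zero and variance $\sigma^2=e^{2u^2}-1-2u^2$ under $P_0$, and mean $\sigma^2$ under $P_u$. Divided by $\sigma\sqrt a$, the statistic is therefore asymptotically normal with variance one. Its asymptotic mean is zero under $H_0$, and $d\sigma e^{-u^2}\ge d/2$ under $\theta^{[l]}$. Reject when it exceeds $d/4$. Now let $d=d_a\to\infty$ slowly, and take for $\theta$ the vector $\theta^{[l]}$ that minimizes the power of $\psi_a$.

(ii) Let $A=a^{0.3}$. Give one random group an effect $u$, uniform on $[A,2A]$. The density of its two observations is at least
\[
g(x)=\frac1A\int_A^{2A}f(x_1-u)f(x_2-u)\,1\Bigl\{\max_j|x_j-u|\le\log a\Bigr\}\,du .
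\]
We have $\int g\to1$ and $g\le1/A$, and $f(x_1)f(x_2)\ge cA^{-4}$ on the support of $g$. So under $\theta=0$, the average $a^{-1}\sum_ig(X_i)/\{f(X_{i1})f(X_{i2})\}$ has mean tending to one and variance at most $CA^3/a\to0$. The mixture thus merges with the null in total variation. Consequently $\psi_a$ has power at most $\alpha+o(1)$ at $(u,0,\dots,0)$ for some $u=u_a\in[A,2A]$.

Take $\theta=(u/K,0,\dots,0)$. The oracle rejects if some group has both observations within $\log a$ of $u/K$. Its power tends to one, and its size is at most $Ca(\log a)^2A^{-4}\to0$. \qed

\end{document}
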